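\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fp}{f.p.}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On the poles of Witten zeta functions of rank two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all poles of the Witten zeta functions of rank two and three in the complex plane, together with their exact orders. In rank three, the known poles were the positive ones and a single negative one. We show that the functions of types $B_3$ and $C_3$ have a double pole at every negative half-integer, and we prove Au's conjecture on the poles in type $G_2$. The leading Laurent coefficient at each negative pole of $G_2$, $A_3$, $B_3$ and $C_3$ is written as a convergent integral over the Weyl chamber, and its sign is found.
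\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible root system of rank $r$ with $N$ positive roots. Summing $(\dim\rho)^{-s}$ over the finite-dimensional irreducible representations of the corresponding complex Lie algebra gives the \emph{Witten zeta function} $\zeta_\Phi(s)$. By Weyl's dimension formula, $\zeta_\Phi(s)=K_\Phi^s\,\xi_\Phi(s)$ for a positive integer $K_\Phi$, where
$$\xi_\Phi(s)=\sum_{m_1,\ldots,m_r\geq1}\Delta(m_1,\ldots,m_r)^{-s}$$
and $\Delta$ is the product of the positive coroots. For instance, type $G_2$ has
$$\Delta(m,n)=mn(m+n)(m+2n)(m+3n)(2m+3n).$$

The function $\xi_\Phi$ is meromorphic on $\mathbb{C}$. Candidates for its poles come from the singular hyperplanes of its multi-variable version \cite{MT,KMT,MatGeneric}, but many of them disappear on the diagonal. The true poles were found by Romik \cite{Romik} for $A_2$, and by Bridges, Brindle, Bringmann and Franke \cite{BBBF} for $B_2$.

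Au \cite{Au} studied all six root systems of rank two and three. For $G_2$ he obtained a list of possible poles and conjectured that all of them occur. In rank three he found the poles with $\Re(s)>0$ and their residues. He also showed that multiple poles can occur only for $B_3$ and $C_3$ at negative half-integers, and verified that $-\frac12$ is a double pole for $B_3$. Since then, Au and Onodera \cite{AO} have evaluated $\xi_\Phi(0)$ and $\xi'_\Phi(0)$ in every rank. Matuzas has treated the two largest poles in every rank \cite{MatLeading,MatSecond} and some further positive poles in classical types \cite{MatShifted}. His general formulas for Laurent coefficients \cite{MatGeneric} recover Au's results in rank three, but leave open which negative candidates are poles.

We complete the list for all six root systems.

\begin{theorem}\label{main}
Let $\Phi$ be irreducible of rank two or three. The poles of $\xi_\Phi(s)$ in $\mathbb{C}$, and their orders, are exactly those in Table \ref{poles}.
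\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|}
\hline
$\Phi$ & Simple pole at $r/N$ & Other simple poles & Double poles\\ \hline
$A_2$ & $\frac23$ & $\frac k2$ & none\\ \hline
$B_2$ & $\frac12$ & $\frac k3$ & none\\ \hline
$G_2$ & $\frac13$ & $\frac k5$ & none\\ \hline
$A_3$ & $\frac12$ & $\frac k3,\quad \frac k4,\quad \frac{k+1}5$ & none\\ \hline
$B_3,\ C_3$ & $\frac13$ & $\frac k4,\quad \frac k5,\quad \frac k6\ (3\nmid k),\quad \frac k7$ & $-\frac12,-\frac32,-\frac52,\ldots$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{\small Here $k$ runs over the odd integers $\leq1$, and integral values of the fractions are discarded. The rows $A_2$ and $B_2$, the positive poles, and the double pole of $B_3$ at $-\frac12$ are due to \cite{Romik,BBBF,Au}.}
\label{poles}
\end{table}

We also find the sign of the leading Laurent coefficient at every negative pole in the last three rows (Theorems \ref{G2}, \ref{A3} and \ref{B3}). For example, all residues of $\xi_{A_3}$ on the negative axis are positive.

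\subsection{The conjecture for $G_2$}
By \cite[Example~5.5]{Au}, the residue of $\xi_{G_2}$ at $k/5$ is a multiple of a terminating hypergeometric series. So the third row of the table proves \cite[Conjecture~5.6]{Au}.

\begin{corollary}
If $k\leq1$ is coprime to $10$ and $s=k/5$, then ${}_2F_1\left(\frac{3s}2,\frac{5s-1}2;3s;\frac34\right)\neq0$.
\end{corollary}

\subsection{A uniform description}
For a non-empty proper subset $J\subset\{1,\ldots,r\}$, let $M_J$ be the number of positive roots outside the parabolic subsystem attached to $J$. Call $J$ \emph{resonant} at $s$ if $r-|J|-M_Js$ is a non-negative \emph{even} integer. The table then takes the following form.

\begin{corollary}\label{uniform}
Let $\Phi$ be irreducible of rank two or three, and let $s\notin\mathbb{Z}\cup\{r/N\}$. The order of the pole of $\xi_\Phi$ at $s$ equals the largest number of sets in a chain $J_1\subsetneq J_2\subsetneq\cdots$ of sets resonant at $s$.
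\end{corollary}

The restriction on the rank is needed. For $B_4$ and $C_4$ the singletons are resonant at $s=\frac1{15}$, and this point is not a pole \cite[Theorem~1.3]{MatShifted}. We do not determine the poles in rank four or higher.

\subsection{Method}
The known formulas for a residue at a negative point are sums of analytically continued integrals and series, and the number of terms grows with $|s|$. It is hard to see from them that the sum is non-zero. We instead apply the Abel--Plana formula in every variable, and use the Weyl group to move all resulting integrals into one chamber. The leading Laurent coefficient becomes a convergent integral of $\Delta^{-s}$ against an elementary kernel which depends only on $s$ modulo $2$. In most cases the kernel has constant sign. For $B_3$ and $C_3$ at $s\equiv\pm\frac35,\pm\frac37,\pm\frac57\pmod2$, we compare Laplace transforms of $\Delta^{-s}$ instead.

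Passing between Weyl chambers was already the key to the vanishing theorem of \cite{AuVanishing}. The contour relations in Lemma \ref{relation} are of the kind introduced by Dotsenko and Fateev for Selberg integrals \cite{DF,FW}, and Matuzas \cite{MatShifted} applied such relations to positive poles.

Sections 2 and 3 develop the integral formulas. Section 4 treats $G_2$ and $A_3$, and Section 5 treats $B_3$ and $C_3$. In Section 6 we finish the proof of Theorem \ref{main} and apply it to the generating function for the number of representations.

\section{The Abel--Plana decomposition}

In this section the rank is arbitrary. Let $R^+$ be the set of positive coroots, viewed as linear forms on $\mathbb{R}^r$ in coordinates for which the simple ones are $\alpha_j(u)=u_j$. From now on we just call them roots. Put $I=\{1,\ldots,r\}$ and $\cC=(0,\infty)^r$. For $J\subset I$, let $R_J^+$ consist of the roots involving only the $u_j$ with $j\in J$, and let $\Delta_J$ be their product. Then $g_J=\Delta/\Delta_J$ has degree $M_J$. A complex power of a product of linear forms always means the product of the principal powers.

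We use the complex variable $\sigma=-s$ and write
$$\theta=\pi\sigma,\qquad c_k=\cos\frac{k\theta}2,\qquad p=2\cos\theta,\qquad E(x)=\frac1{e^{2\pi x}-1},\qquad \langle h\rangle=\int_{\cC}\Delta^\sigma h\,du .$$
Residues and Laurent coefficients are taken with respect to $s$.

The first lemma is a version of the standard continuation of Euler--Mellin integrals (compare \cite{BFP} and \cite[Proposition~7.2]{Au}), with control of the parameters.

\begin{lemma}\label{cont}
Let $\ell_1,\ldots,\ell_n$ be non-zero linear forms on $\mathbb{R}^k$ with non-negative coefficients, such that every coordinate occurs in one of $\ell_1,\ldots,\ell_{n_0}$. Assume $\Re a_j\geq\frac12$ for $j\leq n_0$, and $\Re a_j\geq0$, $\Re\lambda_j>0$ for $j>n_0$. For $\emptyset\neq S\subset\{1,\ldots,k\}$, let $\lambda_S$ be the sum of those $\lambda_j$ for which $\ell_j$ involves a coordinate in $S$. Then
$$\prod_S(e^{2\pi i\lambda_S}-1)\int_{(0,\infty)^k}\prod_{j=1}^n(\ell_j(u)+a_j)^{\lambda_j}\,du,$$
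defined when $\Re\lambda_1,\ldots,\Re\lambda_{n_0}$ are sufficiently negative, extends holomorphically to all values of $\lambda_1,\ldots,\lambda_{n_0}$. The extension is continuous in $a$, holomorphic in each $a_j$ in the interior of its half-plane, and bounded by a power of $2+|a|$, locally uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Take $T\geq2+|a|$. Split the domain according to which coordinates exceed $T$ and how these are ordered. A typical piece is $u_1>\cdots>u_h>T>u_{h+1},\ldots,u_k$. Put $u_i=T/(t_i\cdots t_h)$ for $i\leq h$ and $u_i=Tt_i$ for $i>h$.

If the first coordinate occurring in $\ell_j$ is $u_i$ with $i\leq h$, then $(\ell_j+a_j)/u_i$ is a polynomial in $t$ with bounded coefficients, and its real part is bounded below by a positive constant on $[0,1]^k$. The other factors do not depend on $t_1,\ldots,t_h$ and are bounded by a power of $T$. So the piece contributes
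$$\int_{(0,1)^k}\phi(t)\prod_{i\leq h}t_i^{-\lambda_{\{1,\ldots,i\}}-i-1}\,dt,$$
where $\phi$ is holomorphic in $\lambda$, and $\phi$ and each of its derivatives in $t_1,\ldots,t_h$ are bounded by a power of $T$. Repeated integration by parts continues this integral, with simple denominators $\lambda_{\{1,\ldots,i\}}+i-m$, $m\in\mathbb{Z}_{\geq0}$. The regularity in $a$ follows by keeping $T$ locally constant.
\end{proof}

A \emph{regulator} is a product $\prod_j(1+\ell_j)^{-z_j}$, where the linear forms $\ell_j$ have non-negative coefficients and together involve all variables of integration. The finite part of an integral is obtained by inserting a regulator and continuing to $z=0$. For $\Re\sigma>0$ we define
$$G_J(v)=\fp\int_{(0,\infty)^{I\setminus J}}g_J(u,v)^\sigma\,du\quad(v\in\mathbb{C}^J,\ \Re v_j\geq0),\qquad [\beta]=\fp\int_\cC\Delta^\sigma E(\beta)\,du\quad(\beta\in R^+),$$
with $G_I=1$. For $[\beta]$, Lemma \ref{cont} is applied to the coordinates not occurring in $\beta$. The integral over the other coordinates converges because of the factor $\beta^\sigma E(\beta)$.

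Every polar hyperplane has the form $m\sigma-\sum z_j\in\mathbb{Z}$ with $m\geq1$, the sum running over some of the $z_j$. Hence the continuation is holomorphic at $z=0$ when $\sigma\notin\mathbb{Q}$, and both finite parts are meromorphic in $\sigma$. Inserting the product of two regulators shows that they do not depend on the regulator. Rescaling $u$ therefore gives
\begin{equation}\label{homog}
G_J(cv)=c^{M_J\sigma+r-|J|}\,G_J(v),\qquad c>0.
\end{equation}
If $\beta$ involves every coordinate, then $[\beta]=\langle E(\beta)\rangle$ is holomorphic for $\Re\sigma>0$ and positive for $\sigma>0$.

Define the Abel--Plana functional
$$\cA f=i\int_0^\infty\big(f(it)-f(-it)\big)E(t)\,dt,$$
and let $\cA_J$ denote its application in each of the variables $v_j$, $j\in J$. By the functional equation of $\zeta$,
\begin{equation}\label{Apower}
\cA(v^d)=-2\sin\frac{\pi d}2\int_0^\infty t^dE(t)\,dt=\zeta(-d),\qquad\Re d>0.
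\end{equation}

\begin{proposition}\label{decomp}
All poles of $\xi_\Phi$ are rational. For $\Re\sigma>0$,
$$\xi_\Phi(-\sigma)=\sum_{\emptyset\neq J\subset I}T_J,\qquad T_J=\cA_J(\Delta_J^\sigma G_J).$$
The term $T_I$ is holomorphic in this half-plane, and $T_{\{j\}}=-2\sin\frac{\pi(N\sigma+r-1)}2\,[\alpha_j]$.
\end{proposition}

\begin{proof}
Let $f$ be holomorphic on $\Re x>0$, continuous on $\Re x\geq0$ except perhaps at $0$, and $O(|x|^{-2})$ at infinity. We use two classical summation formulas:
\begin{equation}\label{AP}
\sum_{m\geq1}f(m)=\frac\pi2\int_{\mathbb{R}}\frac{dy}{\cosh^2\pi y}\int_0^\infty f(\tfrac12+iy+t)\,dt,\qquad\sum_{m\geq1}f(m)=\int_0^\infty f(t)\,dt+\cA f.
\end{equation}
The first follows by integrating $(\pi/\sin\pi x)^2\int_x^\infty f$ along $\Re x=\frac12$, and needs the hypotheses only on $\Re x\geq\frac12$. The second is the Abel--Plana formula, for which we also assume $f(x)=O(|x|^\varepsilon)$ at $0$ for some $\varepsilon>0$.

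Consider $\Xi(\sigma,z)=\sum_m\Delta(m)^\sigma\prod_j(1+m_j)^{-z_j}$, and apply the first formula in every variable. Lemma \ref{cont}, with $n_0=n$, shows that $\Xi$ is meromorphic on $\mathbb{C}^{r+1}$ and holomorphic at $(\sigma,0)$ for $\sigma\notin\mathbb{Q}$. Since $\Xi(\sigma,0)=\xi_\Phi(-\sigma)$ for very negative $\Re\sigma$, this holds everywhere, and the first claim follows.

Now let $\Re\sigma>0$, let $\Re z_j$ be large, and apply the second formula in every variable. This gives one term for each set $J$ of variables in which $\cA$ is chosen. By the bound in Lemma \ref{cont}, each term can be continued to $z=0$ under $\cA_J$, and it becomes $T_J$. We have $T_\emptyset=0$ by \eqref{homog}, and $T_I$ is an absolutely convergent integral. Finally, \eqref{homog} gives $v^\sigma G_{\{j\}}(v)=v^{N\sigma+r-1}G_{\{j\}}(1)$ for $v>0$, hence for $\Re v\geq0$. The formula for $T_{\{j\}}$ follows from \eqref{Apower}.
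\end{proof}

\section{Integration along a line}

Let $J=I\setminus\{j\}$, and write $t=u_j$, $g=g_J$, $M=M_J$. For large $t$ we have $g(t,v)^\sigma=\sum_{m\geq0}Q_m(v)\,t^{M\sigma-m}$, where $Q_m$ is a homogeneous polynomial of degree $m$ whose coefficients are entire in $\sigma$. Expanding the regulator $(1+t)^{-z}$ as well, we find that
\begin{equation}\label{Gexp}
G_J(v)=\int_0^Tg(t,v)^\sigma\,dt-\sum_{m\geq0}Q_m(v)\frac{T^{M\sigma+1-m}}{M\sigma+1-m}
\end{equation}
when $T$ is a large multiple of $1+|v|$. So for $M\sigma\notin\mathbb{Z}$, the number $G_J(v)$ is the constant term in the expansion of $\int_0^Tg^\sigma dt$ in powers of $T$. Translating $T$ does not change this constant term.

The Weyl group $W$ preserves $|\Delta|$ and $du$, and acts on functions by $(wh)(u)=h(w^{-1}u)$. Let $W^J=\{w\in W:wR_J^+\subset R^+\}$. The chambers on which all $v_i$, $i\in J$, are positive are the $w^{-1}\cC$ with $w\in W^J$. On $w^{-1}\cC$, the number of negative factors of $g$ is the length $l(w)$. If $0<l(w)<M$, the closure of this chamber meets the line $v=0$ only at the origin. In that case the roots $w\alpha_i$, $i\in J$, together involve every coordinate.

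\begin{lemma}\label{relation}
For every $\beta\in R_J^+$ we have $\displaystyle\sum_{w\in W^J}c_{M-2l(w)}\,[w\beta]=0$.
\end{lemma}

\begin{proof}
Let $\sigma\notin\mathbb{Q}$ and $v\in(0,\infty)^J$. By Cauchy's theorem, $\int_{-T}^Tg(t\pm i0,v)^\sigma dt$ equals an integral over a half-circle. This is a series in the powers $T^{M\sigma+1-m}$, so its constant term is $0$.

On $w^{-1}\cC$ the integrand is $e^{\pm il(w)\theta}|g|^\sigma$. The line meets this chamber in a bounded set unless $l(w)\in\{0,M\}$. In these two cases $w$ maps the $\alpha_i$, $i\in J$, to the simple roots of some $J'$, and the remaining coordinate of the chamber is $\pm t$ plus a linear form in $v$. The constant term of that piece is thus a value of $G_{J'}$.

Multiply the resulting identity by $\Delta_J^\sigma E(\beta)\prod_{i\in J}(1+v_i)^{-z_i}$ and integrate over $v$. Move each chamber to $\cC$ and continue to $z=0$. Since finite parts do not depend on the regulator, we get $\sum_we^{\pm il(w)\theta}[w\beta]=0$. Multiplying by $e^{\mp iM\theta/2}$ and adding the two equations proves the lemma.
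\end{proof}

Now let $r=3$, so that $|J|=2$. List $R_J^+$ in angular order as $\gamma_1,\ldots,\gamma_n$, where $n\in\{2,3,4\}$ and $\gamma_1,\gamma_n$ are simple. Put
$$P_J=-c_n\,E(\gamma_1)E(\gamma_n)+\sum_{k=1}^{n-1}c_{n-2k}\,E(\gamma_k)E(\gamma_{k+1}).$$

\begin{proposition}\label{resTJ}
Let $r=3$ and $|J|=2$. In $\Re\sigma>0$, the function $T_J$ is holomorphic unless $M\sigma$ is an odd integer. At such a point it has at most a simple pole, and
$$\Res T_J=\frac2{\pi M}\sum_{\substack{w\in W^J\\0<l(w)<M}}c_{M-2l(w)}\,\langle wP_J\rangle,$$
where all the integrals converge absolutely.
\end{proposition}

\begin{proof}
By \eqref{Gexp}, the only possible poles are simple and lie at $M\sigma=m-1$. With $Q=Q_m$,
\begin{equation}\label{resA}
\Res T_J=\frac1M\,\cA_J(\Delta_J^\sigma Q).
\end{equation}
At such a point and for real $v$, the function $t\mapsto g^\sigma$ is holomorphic outside a compact real interval, and $Q(v)=\frac1{2\pi i}\oint g^\sigma dt$. Collapsing the contour gives
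\begin{equation}\label{Qint}
Q(v)=-\frac1\pi\int_{\mathbb{R}}\sin\big(\nu(t,v)\theta\big)\,|g(t,v)|^\sigma\,dt,
\end{equation}
where $\nu(t,v)$ is the number of negative factors of $g$. The Weyl group $W_J$ of $R_J^+$ permutes these factors and fixes the direction of the line. So $Q$ is $W_J$-invariant.

By definition,
$$\cA_J(\Delta_J^\sigma Q)=-i^m\int_{\mathbb{R}^2}\sgn(v_1v_2)\,\Delta_J(iv)^\sigma Q(v)\,E(|v_1|)E(|v_2|)\,dv,$$
where $v_1,v_2$ denote the two coordinates in $J$. On a chamber of $W_J$ where $k$ roots of $R_J^+$ are negative, $\Delta_J(iv)^\sigma=e^{i(n-2k)\theta/2}|\Delta_J(v)|^\sigma$. Move all $2n$ chambers to the positive one. The two with $v_1v_2>0$ have $k=0,n$ and give the factor $E(\gamma_1)E(\gamma_n)$. Among the others, $E(\gamma_k)E(\gamma_{k+1})$ arises from exactly two, which have $k$ and $n-k$ negative roots. Hence
$$\cA_J(\Delta_J^\sigma Q)=2i^m\int_{(0,\infty)^2}\Delta_J^\sigma\,Q\,P_J\,dv.$$

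The left side is real, as the substitution $v\mapsto-v$ shows. For odd $m$ the right side is purely imaginary, so the residue vanishes. For even $m$ we have $\cos\frac{M\theta}2=0$ and $i^m=-\sin\frac{M\theta}2$, so $-i^m\sin k\theta=c_{M-2k}$. Insert \eqref{Qint} and move each chamber $w^{-1}\cC$ to $\cC$. This gives the formula. Each term of $wP_J$ contains two linearly independent roots which together involve every coordinate, so the integrals converge.
\end{proof}

We record some elementary facts for later use. With $q=p^2-p-1$,
$$\frac{c_3}{c_1}=p-1,\quad\frac{c_5}{c_1}=q,\quad\frac{c_7}{c_1}=p^3-p^2-2p+1,\quad 2c_4=p^2-2,\quad2c_6=p^3-3p,\quad\frac{dp}{ds}=2\pi\sin\theta.$$
The function $E$ satisfies
\begin{equation}\label{EE}
E(a)E(b)=\big(1+E(a)+E(b)\big)E(a+b).
\end{equation}
On $(0,\infty)$ it is a sum of decreasing exponentials, hence decreasing, convex and log-convex. So for positive numbers with $a+b=a'+b'$ and $\min(a,b)\leq\min(a',b')$,
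\begin{equation}\label{convex}
E(a)+E(b)\geq E(a')+E(b'),\qquad E(a)E(b)\geq E(a')E(b').
\end{equation}

\section{Poles and residues of $\xi_{G_2}(s)$ and $\xi_{A_3}(s)$}

In this section and the next, $\sigma=-s$ is real, positive and not an integer.

\begin{theorem}\label{G2}
The function $\xi_{G_2}$ has a pole at $-\sigma$ if and only if $5\sigma$ is an odd integer. The pole is simple, and its residue has the sign of $\sin\theta\cos3\theta$.
\end{theorem}

\begin{proof}
Write $m,n$ for the coordinates. Both singletons $J$ have $M=5$. The elements of $W^J$ of lengths $0,1,2$ send $m$ to $m$, $m+3n$, $2m+3n$, respectively $n$ to $n$, $m+n$, $m+2n$. Those of lengths $5,4,3$ give the same images. Lemma \ref{relation} yields
$$q[m]+(p-1)[m+3n]+[2m+3n]=0,\qquad q[n]+(p-1)[m+n]+[m+2n]=0.$$
By Proposition \ref{decomp},
$$\xi_{G_2}(-\sigma)=T_I+\frac{2\cos3\theta}{q}\Big((p-1)\big([m+n]+[m+3n]\big)+[m+2n]+[2m+3n]\Big).$$
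The zeros of $q$ are simple and occur exactly when $5\sigma$ is odd. There $\cos3\theta\neq0$, and $p-1=\frac{-1\pm\sqrt5}2$ is either positive or less than $-1$. Since $E$ is decreasing, $[m+n]>[m+2n]$ and $[m+3n]>[2m+3n]$. So the large bracket is non-zero and has the sign of $p-1$. It remains to note that $\Res\frac{p-1}q=\Res\frac{c_3}{c_5}=\frac{2\sin\theta}{5\pi}$.
\end{proof}

For $A_3$ the roots are $x_i-x_j$ with $1\leq i<j\leq4$. We abbreviate $[ij]=[x_i-x_j]$ and $E_{ij}=E(x_i-x_j)$.

\begin{theorem}\label{A3}
The function $\xi_{A_3}$ has a pole at $-\sigma$ exactly in the three cases below. The pole is simple, and its residue is the positive number
$$\Res\xi_{A_3}=\begin{cases}
\frac1\pi\big\langle(E_{12}+E_{24}+E_{13}+E_{34})E_{14}\big\rangle&\text{if $3\sigma$ is odd},\\[3pt]
\frac{2-p}{4\pi}\big\langle2E_{14}E_{23}+pE_{13}E_{24}\big\rangle&\text{if $4\sigma$ is odd},\\[3pt]
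\frac{(p+1)^2}\pi\langle E_{14}\rangle&\text{if $5\sigma$ is even}.
\end{cases}$$
\end{theorem}

\begin{proof}
For $J=\{2,3\}$ we have $M=3$. The element of $W^J$ of length $k$ replaces $(x_2,x_3,x_4)$ by the triple left after deleting $x_{k+1}$ from $(x_1,\ldots,x_4)$. The case $J=\{1,2\}$ is its mirror image. For $J=\{1,3\}$ we have $M=4$, and the pair $(12,34)$ is sent to
$$(12,34),\quad(13,24),\quad(14,23),\quad(23,14),\quad(24,13),\quad(34,12),$$
with lengths $0,1,2,2,3,4$.

The diagram symmetry gives $[12]=[34]$ and $[13]=[24]$. Apply Lemma \ref{relation} to the roots $24$ and $23$ of $J=\{2,3\}$, and to the root $12$ of $J=\{1,3\}$:
$$(p-1)[13]+[14]=0,\qquad(p-1)[23]+[13]+p[12]=0,\qquad(p^2-2)[12]+p[13]+[14]+[23]=0.$$
Solving gives $[12]=[14]/\big((p-1)(p^2+p-1)\big)$ and $[23]=(p+1)[12]$. Thus
$$\sum_jT_{\{j\}}=2\sin3\theta\,\big(2[12]+[23]\big)=\frac{2\sin\theta\,(p+1)(p+3)}{p^2+p-1}\,\langle E_{14}\rangle.$$
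The denominator vanishes exactly when $5\sigma$ is even. There $p+3=(p+1)(2p+1)$, which gives the third residue.

The other two residues come from Proposition \ref{resTJ}. If $3\sigma$ is odd, then $c_3=0$ and $c_1^2=\frac34$, and $J=\{1,2\},\{2,3\}$ contribute equally. If $4\sigma$ is odd, only $J=\{1,3\}$ contributes, with $P_J=\frac{2-p}2E_{12}E_{34}$. This residue is positive because $|p|<2$ and $E_{14}E_{23}\geq E_{13}E_{24}$ by \eqref{convex}.
\end{proof}

\section{Poles and residues of $\xi_{B_3}(s)$ and $\xi_{C_3}(s)$}

Put $\kappa=2$ for $B_3$ and $\kappa=1$ for $C_3$. Then $R^+$ consists of $x_i\pm x_j$ $(i<j)$ and $\kappa x_i$. The coordinates are $u=(x_1-x_2,\,x_2-x_3,\,\kappa x_3)$, and $\cC$ is given by $x_1>x_2>x_3>0$.

\begin{theorem}\label{B3}
Let $\Phi=B_3$ or $C_3$. Then $\xi_\Phi$ has a pole at $-\sigma$ if and only if $\sigma=k/d$ in lowest terms, with $k$ odd and $d\in\{2,4,5,6,7\}$. The pole is double for $d=2$ and simple otherwise. Its leading Laurent coefficient has the same sign as the following number.
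$$\begin{array}{c|ccccc}
d&2&4&5&6&7\\ \hline
B_3&\sin\frac\theta2&c_3&c_3&c_1&c_5\\
C_3&\sin\frac\theta2&c_3&c_3&c_1&c_3
\end{array}$$
\end{theorem}

The proof takes up the rest of this section.

\subsection{The possible poles}
Table \ref{cosets} lists $w^{-1}x$ for half of each $W^J$. The other half is obtained from the involution in the last column. It replaces $l(w)$ by $M-l(w)$, and it preserves $P_J$ and each root $\beta$ used below.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|c|}
\hline
$J$&$M$&$w^{-1}x$, with $l(w)$ as subscript&$(a,b,c)\mapsto$\\ \hline
$\{2,3\}$&$5$&$(x_1,x_2,x_3)_0,\ (x_2,x_1,x_3)_1,\ (x_3,x_1,x_2)_2$&$(-a,b,c)$\\ \hline
$\{1,2\}$&$6$&$(x_1,x_2,x_3)_0,\ (x_1,x_2,-x_3)_1,\ (x_1,x_3,-x_2)_2,\ (x_1,-x_3,-x_2)_3$&$(-c,-b,-a)$\\ \hline
$\{1,3\}$&$7$&$(x_1,x_2,x_3)_0,\ (x_1,x_3,x_2)_1,\ (x_2,x_3,x_1)_2,$&$(-b,-a,c)$\\
&&$(x_1,-x_3,x_2)_2,\ (x_2,-x_3,x_1)_3,\ (x_1,-x_2,x_3)_3$&\\ \hline
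\end{tabular}
\vspace{2mm}
\caption{\small The sets $W^J$ for $B_3$ and $C_3$.}
\label{cosets}
\end{table}

Put $U=[x_1+x_3]$, $V=[x_1+x_2]$ and $Z=[\kappa x_1]$. These are convergent integrals, with $U>V>0$ and $Z>0$. Also put $X=[x_1-x_3]$ and $Y=[x_2+x_3]$. We apply Lemma \ref{relation} to the four roots of $J=\{2,3\}$, to $x_1-x_3$ for $J=\{1,2\}$, and to $x_1-x_2$ for $J=\{1,3\}$:
\begin{gather*}
q[x_2-x_3]+(p-1)X+[x_1-x_2]=0,\qquad qY+(p-1)U+V=0,\\
q[\kappa x_2]+pZ=0,\qquad(p^2-2)[\kappa x_3]+[\kappa x_2]=0,\\
p(p^2-3)X+(p^2-2)U+(p+2)V=0,\\
(p^3-p^2-2p+1)[x_1-x_2]+qX+(p-1)\big([x_2-x_3]+U\big)+Y+V=0.
\end{gather*}
Substitute the first two equations into the last and divide by $2-p$. This gives
$$p^2(p^2-2)[x_2-x_3]+p(p^2-2)X+(p+1)Y=0,$$
and hence
$$[x_1-x_2]+[x_2-x_3]=-\frac2pX+\frac{(p-2)(p+1)^2}{p^2(p^2-2)}Y.$$
Proposition \ref{decomp} now reads
\begin{equation}\label{B3dec}
\xi_\Phi(-\sigma)=T_I+T_{\{2,3\}}+T_{\{1,2\}}+T_{\{1,3\}}+2\sin\frac{9\theta}2\cdot\Sigma,
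\end{equation}
where
\begin{equation}\label{Sigma}
\Sigma=\frac{2\big((p^2-2)U+(p+2)V\big)}{p^2(p^2-3)}+\frac{(2-p)(p+1)^2\big((p-1)U+V\big)}{p^2(p^2-2)\,q}+\frac{pZ}{(p^2-2)\,q}.
\end{equation}
The factors $p$, $p^2-2$, $q$, $p^2-3$ have simple zeros, at the reduced fractions $\sigma=k/d$ with $k$ odd and $d=2,4,5,6$ respectively. Together with Proposition \ref{resTJ}, this shows that there are no poles besides those in Theorem \ref{B3}, and that their orders are at most as stated. It remains to find the signs.

\subsection{Denominators $2$, $4$ and $6$}
Let $d=2$, so that $p=0$ and $\sin\frac{9\theta}2=\sin\frac\theta2$. Only the last term of \eqref{B3dec} can have a double pole. By \eqref{Sigma}, $p^2\Sigma\to\frac43(U-V)+(V-U)$. So the coefficient of the double pole is
\begin{equation}\label{double}
\frac{\sin(\theta/2)}{6\pi^2}\,(U-V)\neq0.
\end{equation}

Let $d=4$, so that $p^2=2$, $q=1-p$ and $\sin\frac{9\theta}2=-\sin\frac\theta2$. Again only the last term contributes. We have $(p^2-2)\Sigma\to\frac p{2(1-p)}\big(U+(p+1)V+2Z\big)$, and so
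$$\Res\xi_\Phi=\frac{U+(p+1)V+2Z}{8\pi c_3}.$$
The numerator is positive, since $p+1>-1$ and $U>V$.

Let $d=6$, so that $p^2=3$ and $\sin\frac{9\theta}2=2c_3\sin\theta$. The last term of \eqref{B3dec} has residue $\frac{2c_3}{3\pi p}\big(U+(p+2)V\big)$. For $J=\{1,2\}$, with simple roots $a,b$, identity \eqref{EE} gives
$$P_J=c_1\Big((2-p)\big(E(a)+E(b)\big)-(p-1)\Big)E(a+b).$$
Put $F(a,b)=\big(E(a)+E(b)+1-\frac1p\big)E(a+b)>0$. Adding the residue of $T_J$ from Proposition \ref{resTJ}, we obtain
$$\Res\xi_\Phi=\frac{(2-p)c_1}{3\pi}\Big\langle F(x_1-x_2,\,x_2+x_3)+pF(x_1-x_3,\,x_2+x_3)+2F(x_1+x_3,\,x_2-x_3)\Big\rangle.$$
By \eqref{convex}, the third value of $F$ is at least the second. As $|p|<2$, the integrand is positive.

\subsection{Two inequalities for Laplace transforms}
For $a,b,c>0$ put
$$L(a,b,c)=\big\langle e^{-2\pi(a(x_1-x_2)+b(x_2-x_3)+cx_3)}\big\rangle,\qquad\tau=1+\sigma.$$
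The function $L$ is positive and homogeneous of degree $-9\sigma-3$.

\begin{lemma}\label{laplace}
(a) The function $(abc)^\tau L(a,b,c)$ is decreasing in each variable.

(b) We have $L(1,2,4)\leq(4/5)^\tau L(1,3,2)$.
\end{lemma}

\begin{proof}
(a) Let $y=(x_1-x_2,\,x_2-x_3,\,x_3)$. Then $\Delta/(y_1y_2y_3)$ is a polynomial in $y$ with non-negative coefficients. The claim follows on taking $ay_1,by_2,cy_3$ as variables of integration.

(b) The linear form in $L(1,2,4)$ is $x_1+x_2+2x_3$. Write $x_2=\rho\cos\varphi$ and $x_3=\rho\sin\varphi$ with $0<\varphi<\frac\pi4$. Up to a constant factor,
$$\Delta=\rho^4\sin4\varphi\cdot x_1\big(x_1^4-\rho^2x_1^2+\tfrac14\rho^4\sin^22\varphi\big).$$
For fixed $\rho$ we therefore integrate $(\sin4\varphi)^\sigma f_1(\varphi)f_2(\varphi)$ over $\varphi$, where
$$f_1=\int_{\rho\cos\varphi}^\infty x_1^\sigma\big(x_1^4-\rho^2x_1^2+\tfrac14\rho^4\sin^22\varphi\big)^\sigma e^{-2\pi x_1}dx_1,\qquad f_2=e^{-2\pi\rho(\cos\varphi+2\sin\varphi)}.$$
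Here $f_1$ is increasing, $f_2$ is decreasing, and $\sin4\varphi$ is invariant under $\varphi\mapsto\frac\pi4-\varphi$. Pairing $\varphi$ with $\frac\pi4-\varphi$ shows that the integral grows when $f_2(\varphi)$ is replaced by $f_2(\frac\pi4-\varphi)$. This replaces $x_2+2x_3$ by $(3x_2-x_3)/\sqrt2$, so
$$L(1,2,4)\leq L\big(1,\,1+\tfrac3{\sqrt2},\,1+\sqrt2\big).$$
The last two arguments exceed $3$ and $2$, and their product is $4+5/\sqrt2>\frac{15}2$. Now apply (a).
\end{proof}

\subsection{Denominator $5$}
Here $p^2=p+1$. One finds $q\Sigma\to U+pV+(1+p)Z$ and $\Res\big(2\sin\frac{9\theta}2/q\big)=\frac{2c_3}{5\pi}$. For $J=\{2,3\}$, the roots in angular order are $x_2-x_3$, $\kappa x_2$, $x_2+x_3$, $\kappa x_3$. Write $E_k=E(\gamma_k)$. Two applications of \eqref{EE} give
$$E_1E_4=E_1E_2+E_2E_3+E_3E_4+E_2+E_3.$$
Hence $2P_J+E_2+E_3=K(x_2,x_3)$, where
$$K(x,y)=E(x-y)E(\kappa x)+E(x+y)E(\kappa y)+(3-p)E(\kappa x)E(x+y)+(2-p)\big(E(\kappa x)+E(x+y)\big).$$
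Since $c_1=pc_3$, Proposition \ref{resTJ} and \eqref{B3dec} give
$$\Res\xi_\Phi=\frac{2c_3}{5\pi}\big\langle K(x_1,x_3)+pK(x_1,x_2)\big\rangle.$$
We must show that the integral is positive. This is clear for $p=\frac{1+\sqrt5}2$.

Let $p=\frac{1-\sqrt5}2>-0.62$. Then $\sigma\equiv\pm\frac35\pmod2$, so $\tau\geq\frac85$ and $9\sigma+3>8$. All terms of $K$ except the first are non-increasing in $y$, and $(1+p)(2-p)=1$. So the integral exceeds $U+Z-0.62H$, where
$$H=\big\langle E(x_1-x_2)E(\kappa x_1)\big\rangle=\sum_{n\in\kappa\mathbb{N}}\sum_{m\geq1}L(m+n,n,n)\leq\sum_{n\in\kappa\mathbb{N}}L(n,n,n)\sum_{m\geq1}\Big(\frac n{m+n}\Big)^{8/5}$$
by Lemma \ref{laplace}(a). The inner sum is at most $5n/3$, and for $n=1$ it equals $\zeta(\frac85)-1<1.3$. For $\kappa=1$, homogeneity gives
$$H\leq\big(1.3+\tfrac53(\zeta(7)-1)\big)L(1,1,1)<1.4\,Z.$$
For $\kappa=2$, it gives
$$H\leq\tfrac{10}3\zeta(7)L(2,2,2)<4L(2,2,2)\leq L(1,1,2)<U.$$
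In both cases $U+Z-0.62H>0$.

\subsection{Denominator $7$}
Only $J=\{1,3\}$ contributes. By Proposition \ref{resTJ},
$$\Res\xi_\Phi=\frac{2(2-p)c_1}{7\pi}\,S,\qquad S=qH_1+(p-1)(H_2+H_3)+H_4+H_5,$$
where, with sums over $m\in\mathbb{N}$ and $n\in\kappa\mathbb{N}$,
\begin{align*}
H_1&=\langle E(x_1-x_3)E(\kappa x_2)\rangle=\textstyle\sum L(m,\,m+n,\,n),\\
H_2&=\langle E(x_2-x_3)E(\kappa x_1)\rangle=\textstyle\sum L(n,\,m+n,\,n),\\
H_3&=\langle E(x_1+x_3)E(\kappa x_2)\rangle=\textstyle\sum L(m,\,m+n,\,2m+n),\\
H_4&=\langle E(x_2+x_3)E(\kappa x_1)\rangle=\textstyle\sum L(n,\,m+n,\,2m+n),\\
H_5&=\langle E(x_1+x_2)E(\kappa x_3)\rangle=\textstyle\sum L(m,\,2m,\,2m+n).
\end{align*}
We have to show that $S$ has the sign of $q$ for $B_3$, and the sign of $p-1$ for $C_3$. The values are
$$\begin{array}{c|ccc}
\sigma\bmod2&\pm1/7&\pm3/7&\pm5/7\\ \hline
q&0.4450\ldots&-1.2469\ldots&1.8019\ldots\\
p-1&0.8019\ldots&-0.5549\ldots&-2.2469\ldots
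\end{array}$$
In the first column $S>0$ at once. In the other two we first assume $\sigma>1$. This means $\sigma\geq\frac{11}7$ in the second column and $\sigma\geq\frac97$ in the third.

\emph{Type $C_3$, $\sigma>1$.} By \eqref{convex}, $H_1\leq H_2$ and $H_4\leq H_3\leq H_5$. Since $\tau>2$, Lemma \ref{laplace}(a) gives
$$H_5\leq L(1,2,1)\sum_{m,n\geq1}\frac1{m^4(2m+n)^2}\leq\zeta(4)\Big(\zeta(2)-\frac54\Big)H_1<0.43\,H_1.$$
So $S<(-1.24+0.86)H_1<0$ in the second column, and $S<(1.802-2.246+0.43)H_2<0$ in the third.

\emph{Type $B_3$, $\sigma>1$.} Put $n=2k$ and $L_0=L(1,3,2)\leq H_1$. We bound each term by Lemma \ref{laplace}(a), using also (b) for $H_5$:
\begin{alignat*}{2}
H_2/L_0&\leq\sum_{m,k\geq1}\Big(\frac3{2k^2(m+2k)}\Big)^\tau<0.63&\qquad&(\tau\geq\tfrac{16}7),\\
H_3/L_0&\leq\sum_{m,k\geq1}\Big(\frac3{m(m+k)(m+2k)}\Big)^\tau<0.27&&(\tau\geq\tfrac{16}7),\\
H_4/L_0&\leq\sum_{m,k\geq1}\Big(\frac3{2k(m+k)(m+2k)}\Big)^\tau<0.07&&(\tau\geq\tfrac{16}7),\\
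H_5/L_0&\leq\sum_{m,k\geq1}\Big(\frac8{5m^2(m+k)}\Big)^\tau<1.15&&(\tau\geq\tfrac52).
\end{alignat*}
Every fraction is less than $1$, so it suffices to evaluate each series at the smallest $\tau$.\footnote{The first series is at most $(\frac32)^\tau\zeta(2\tau)(\zeta(\tau)-1-2^{-\tau})=0.62\ldots$, and the last is at most $(\frac85)^\tau\zeta(2\tau)(\zeta(\tau)-1)=1.146\ldots$. In the second, the parts $m=1$, $m=2$, $m\geq3$ are below $0.242$, $0.012$, $0.004$. In the third, the parts $k=1$, $k\geq2$ are below $0.057$, $0.004$.}
In the second column we get $S<(-1.246+0.07+1.15)L_0<0$. For the third column, \eqref{convex} gives
$$E(x_1+x_2)E(2x_3)\geq E(x_1+x_3)E(x_2+x_3)\geq E(x_1+x_3)E(2x_2),$$
so $H_5\geq H_3$. Therefore
$$S>\big(1.801-2.247\cdot0.63-1.247\cdot0.27\big)L_0>0.$$

\emph{The points $\sigma=\frac37$ and $\sigma=\frac57$.} Here we use \eqref{resA} directly. Write $x=(t+a,\,t-a,\,b)$. This translates the variable $t$ of Section 3, which does not change $Q$. The coordinates in $J$ are $2a$ and $\kappa b$, and
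$$g=2\kappa^2\,t\,(t^2-a^2)\big(t^2-(a+b)^2\big)\big(t^2-(a-b)^2\big).$$
The coefficient of $t^{-1}$ in $g^\sigma$ is $(2\kappa^2)^\sigma$ times
$$\tfrac3{49}\big(3a^4-24a^2b^2-b^4\big)\quad(\sigma=\tfrac37),\qquad-\tfrac5{343}\big(4a^6-20a^4b^2+115a^2b^4-4b^6\big)\quad(\sigma=\tfrac57).$$
Put $\eta=4/\kappa^2$, so that $\eta=1$ for $B_3$ and $\eta=4$ for $C_3$. Let $z_i=(-1)^{i+1}\zeta(-\sigma-2i)>0$. By \eqref{Apower}, the residue is a positive multiple of
$$(3-\eta^2)z_0z_2-24\eta\,z_1^2\quad(\sigma=\tfrac37),\qquad4(1-\eta^3)z_0z_3+(115\eta^2-20\eta)z_1z_2\quad(\sigma=\tfrac57).$$
The functional equation of $\zeta$ gives, respectively,
$$\frac{z_0z_2}{z_1^2}=\frac{24\cdot31}{10\cdot17}\cdot\frac{\zeta(\frac{10}7)\zeta(\frac{38}7)}{\zeta(\frac{24}7)^2}=10.2\ldots<12,\qquad
\frac{z_0z_3}{z_1z_2}=\frac{40\cdot47}{12\cdot19}\cdot\frac{\zeta(\frac{12}7)\zeta(\frac{54}7)}{\zeta(\frac{26}7)\zeta(\frac{40}7)}>8,$$
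where the last step uses the log-convexity of $\zeta$ on $(1,\infty)$. So at $\sigma=\frac37$ the residue is negative in both types. At $\sigma=\frac57$ the expression is $95z_1z_2>0$ for $B_3$, and $1760z_1z_2-252z_0z_3<0$ for $C_3$. These are the signs claimed, and Theorem \ref{B3} is proved.\qed

\begin{remark}
At $\sigma=\frac12$ the number \eqref{double} is positive. This agrees with the value $85\,\zeta(-\frac{13}2)/196608$ found for $B_3$ in \cite[Example~9.5]{Au}.
\end{remark}

\section{Proof of Theorem \ref{main} and the number of representations}

\begin{proof}[Proof of Theorem \ref{main}]
The rows $A_2$ and $B_2$ are in \cite{Romik,BBBF}; see also \cite[Examples~5.3 and 5.4]{Au}. Consider the other rows. All poles are rational by Proposition \ref{decomp}, and $\xi_\Phi$ is holomorphic at every non-positive integer \cite{AuVanishing,AO}. Theorems \ref{G2}, \ref{A3} and \ref{B3} cover the negative non-integers. By \cite[Theorem~3.1, Corollary~5.2, Theorems~9.2, 9.4 and 9.6]{Au}, the positive poles are simple. They are $\frac13,\frac15$ for $G_2$, they are $\frac12,\frac25,\frac13,\frac14$ for $A_3$, and they are $\frac13,\frac14,\frac15,\frac16,\frac17$ for $B_3$ and $C_3$.
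\end{proof}

\begin{remark}
Some of the residues at positive poles in \cite{Au} are multiples of $\xi_{A_2}(\frac13)$, $\xi_{A_2}(\frac16)$ or $\xi_{B_2}(\frac15)$. These numbers are non-zero, because in rank two $\xi_\Phi(s)>0$ for $0<s<\frac1{N-1}$.

To see this, let $\mathcal{F}(z)$ be the continued Mellin transform of $(\Delta(x,1)/x)^{-s}$. Crossing the poles of both zeta factors in the formula of \cite[Section~3]{Au} gives, for $0<c<(N-2)s$,
$$\xi_\Phi(s)=\big(\mathcal{F}(1-s)+\mathcal{F}((N-1)s-1)\big)\zeta(Ns-1)+\frac1{2\pi i}\int_{(c)}\mathcal{F}(z)\,\zeta(s+z)\,\zeta((N-1)s-z)\,dz.$$
The two values of $\mathcal{F}$ have the form $\int_0^\infty(h^{-s}-h_0^{-s})\,dx<0$, where $h$ is $\Delta(x,1)$ or $\Delta(1,x)$ and $h_0$ is its leading monomial. Also $\zeta(Ns-1)<0$. Finally, $\zeta(w)=-w\int_0^\infty\{x\}x^{-w-1}dx$ for $0<\Re w<1$, where $\{x\}$ is the fractional part. So the last integral equals $\int_0^\infty\!\int_0^\infty\{x\}\{y\}\,\partial_x\partial_y\Delta^{-s}\,dx\,dy>0$.
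\end{remark}

Let $r_\Phi(n)$ count the $n$-dimensional representations of the Lie algebra of $\Phi$ up to isomorphism. The asymptotic formulas for $r_\Phi(n)$ in \cite{Romik,BBBF,Au} are derived from the behaviour of $\sum_nr_\Phi(n)e^{-nt}$ as $t\to0$. Theorem \ref{main} tells us exactly which fractional powers occur there, to all orders.

\begin{corollary}
Let $\Phi$ be irreducible of rank two or three, and consider the asymptotic expansion of $\log\sum_{n\geq0}r_\Phi(n)e^{-nt}$ as $t\to0^+$. For $\rho\notin\mathbb{Z}$, it contains a term $t^{-\rho}$ or $t^{-\rho}\log t$ if and only if $\rho$ appears in Table \ref{poles}. For $B_3$ and $C_3$, the term $t^{k+1/2}\log t$ has non-zero coefficient for every integer $k\geq0$. No other fractional power carries a logarithm.
\end{corollary}

\begin{proof}
The logarithm equals $\frac1{2\pi i}\int_{(2)}\Gamma(s)\zeta(s+1)\zeta_\Phi(s)\,t^{-s}ds$. Since $\zeta_\Phi$ grows at most polynomially in vertical strips (\cite{Ess}; see \cite[Section~11]{Au}), the contour can be moved arbitrarily far to the left. The factor $\Gamma(s)\zeta(s+1)$ is holomorphic and non-zero at every real non-integer. So at these points the integrand has poles of the same orders as $\xi_\Phi$.
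\end{proof}

\end{document}
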